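# Localization and Chiral Delocalization of Coupled Relativistic Kicked Rotors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupled quantum relativistic kicked rotors (QRKRs) approach an integrable, localized linear model when all their momenta are large. Rozenbaum and Galitski [Phys. Rev. B **95**, 064303 (2017)] observed localization of two and three QRKRs numerically, and argued that this integrable limit stops any delocalization in the many-body system. We treat both claims rigorously. For any finite number of rotors and Diophantine velocities, the smallest momentum grows at most as a power of $\log t$, at any interaction strength. For weak interactions the same holds for all momenta, and the spinless model is strictly localized for almost every such velocity. The many-body argument itself is false. Three spinless QRKRs with arbitrarily weak kicks can have absolutely continuous spectrum and time-averaged $\langle p^2\rangle\ge t^2/(\log t)^\kappa$. This happens for an open set of kicks, an interval of masses, and a positive-measure set of Diophantine velocities at which the linear model is localized. The transport runs through a chiral channel in which one rotor accelerates while the other two stay slow.

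## I. INTRODUCTION

Dynamical localization is the suppression of momentum diffusion by interference in a periodically kicked system. Fishman, Grempel, and Prange related it to Anderson localization [1]. For one quadratic rotor it has been proved at weak kicking [2] and, recently, at every coupling in the nearest-neighbor version of the associated lattice model [3]. For one relativistic particle with smooth driving, $t^\epsilon$ bounds and reducibility are known [4]. Stable growth is known at resonant driving [5].

Much less is established with interactions. Simulations of three or more quadratic rotors indicate a delocalization transition [6], while kicked one-dimensional Bose gases show localization in theory and experiment [7]. Keser *et al.* proved localization for interacting *linear* rotors, which are integrable [8]. Rozenbaum and Galitski [9] introduced coupled QRKRs as a nonintegrable extension. They simulated two and three rotors and argued that a many-body system must localize, because growing momenta would carry it into the linear regime. We are not aware of a proof or disproof of these claims.

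Transport is classified by the exponent in $\langle p^2\rangle\sim t^\nu$. As in Ref. [9], logarithmic growth counts as $\nu=0$. We call localization *strict* if all moments stay bounded.

The argument of Ref. [9] has a gap: a large total momentum does not make every momentum large. Near a coordinate plane of the momentum lattice, the fast rotors drive the slow one quasiperiodically. Long, Crowley, and Chandran [10] and Nathan *et al.* [11] showed that a qubit driven by three tones can realize an anomalous Floquet phase [12], which has chiral edge states. Their stability arguments assume that the bulk remains localized.

Here we first prove a multiscale bound on spreading (Sec. III) and deduce localization for any number of weakly coupled QRKRs (Sec. IV). Our principal result is in Secs. V and VI. We realize the anomalous phase with one scalar kick per period and prove, with no localization assumption, that its edge transports forever.

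## II. COUPLED QUANTUM RELATIVISTIC KICKED ROTORS

For $L$ rotors with angles $x_\ell$ and integer momenta $p_\ell$, the Floquet operator is
$$F=e^{-iH_0}e^{-iV(x)}.$$
The real function $V$ contains both the kicks and the interaction. The *spinless* and *Dirac* models have, respectively,
$$H_0=\sum_\ell E_\ell(p_\ell),\quad E_\ell(p)=\sqrt{C_\ell^2p^2+M_\ell^2},\qquad\text{and}\qquad H_0=\sum_\ell\left(C_\ell p_\ell\sigma^x_\ell+M_\ell\sigma^z_\ell\right),$$
with $C_\ell>0$ and $M_\ell\ge0$. The free evolution of one rotor differs from its massless version by at most $(M_\ell+M_\ell^2)/(C_\ell|p_\ell|)$. We put $\mu=\sum_\ell(M_\ell+M_\ell^2)/C_\ell$.

For a positive integer $q$, define a length on $\mathbb Z^L$ by
$$|k|=\min\{|i|+|j|:k_1=i+qj\}+|k_2|+\dots+|k_L|.$$
A ball $B(p,r)$ has at most $(2r+1)^{L+1}$ points. The theorems use the ordinary length, $q=1$. Large $q$ is needed only in the construction of Sec. V.

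Let $X(p,y)$ denote momentum matrix elements, which are spin blocks in the Dirac model. The norm
$$\|X\|_*=\sum_k e^{\sqrt{|k|}}\sup_p|X(p+k,p)|$$
is submultiplicative. This gives the light-cone bound
$$|F^t(p,y)|\le\exp\left(|t|\,\|V\|_*-\sqrt{|p-y|}\right).\tag{1}$$
Let $\mathcal V$ be the Banach space of real potentials with $\|V\|_*<\infty$ for $q=1$. It contains all analytic potentials.

The velocities are *Diophantine* if, for some $0<\gamma\le1$ and positive integer $\tau$,
$$|e^{iC\cdot k}-1|\ge\gamma|k|^{-\tau}\qquad(k\ne0).\tag{2}$$
Almost all velocities are Diophantine. Initial states have finite support in momentum, and $\langle\cdot\rangle_t$ is the expectation after $t$ kicks. The letter $K$ denotes constants, and $\kappa$ denotes exponents depending only on $L$ and $\tau$. Both may change from line to line.

The first theorem states what the integrable limit does guarantee.

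**Theorem 1.** In both models, for Diophantine $C$, any masses, and any $V\in\mathcal V$, one has $\langle\min_\ell p_\ell^2\rangle_t\le(\log t)^\kappa$ for large $t$.

**Theorem 2.** Given $L,\gamma,\tau,K_0$, there is $\varepsilon>0$ with the following property. Assume (2), $\mu\le K_0$, and one of these conditions:

(i) $V=\sum_\ell V_\ell(x_\ell)+H_{\rm int}(x)$ with $\|V_\ell\|_*\le K_0$ and $\|H_{\rm int}\|_*\le\varepsilon$, in either model;

(ii) $\|V\|_*\le K_0$ and all $M_\ell\le\varepsilon$, in the Dirac model.

Then
$$|F^t(p,y)|\le\exp\left(1-\sqrt{\frac{|p-y|}{K\log^\kappa(2+|t|)}}\right),\tag{3}$$
so $\nu=0$. In the spinless model, for fixed $V$ and masses and almost every such $C$, localization is strict and $F$ has pure point spectrum.

**Theorem 3.** Consider three spinless QRKRs, and let $\eta>0$. There exist a positive-measure set $\mathcal D$ of Diophantine velocities, a number $M_*>0$, a nonempty open set $\mathcal O\subset\mathcal V$ of potentials with $\sup|V|<\eta$, and a finite set $\Lambda\subset\mathbb Z^3$ with the following property.

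For all $C\in\mathcal D$, $M_\ell\in[0,M_*]$, and $V\in\mathcal O$, the operator $F$ has nonempty absolutely continuous spectrum. The uniform mixture of the states $|p\rangle$, $p\in\Lambda$, satisfies
$$\frac1T\sum_{t<T}\langle p_1^2\rangle_t\ge\frac{T^2}{(\log T)^\kappa}\qquad\text{for all large }T,\tag{4}$$
with an absolute constant $\kappa$.

Growth faster than $t^2$ is impossible, so (4) means $\nu=2$. The set $\mathcal O$ contains trigonometric polynomials. Adding uncoupled rotors gives examples for every $L\ge3$. There is no conflict with Theorem 2, because the kicks in $\mathcal O$ have high harmonics.

## III. MULTISCALE BOUND ON THE SPREADING

The method descends from Fröhlich and Spencer [13] and from Bourgain's use of separated resonances to obtain logarithmic bounds [14]. Treating large coordinates successively is in the spirit of Eliasson and Kuksin [15].

Put $b=(2L+3)(\tau+1)+1$ and $a=4b^{L+1}$. Call $p$ *$r$-quiet* if
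$$|F^t(p,y)|\le\exp\left(1-\sqrt{|p-y|/r}\right)\quad\text{for all }y\text{ and }|t|\le r^{2a}/\gamma.\tag{5}$$

**Proposition 1.** There is $r_*=r_*(L,\tau)$ such that the following holds for every $q$. Assume (2), and let the integer $r_0$ satisfy
$$r_0\ge\max\{r_*,\ \log^4(1/\gamma),\ \mu/\gamma,\ \|V\|_*/\gamma\}.$$
Suppose every point of $\Omega\subset\mathbb Z^L$ is $r_0$-quiet. If $q>1$, suppose also that $\Omega\subset\{p_1>0\}$. Let $d$ be the distance to the complement of $\Omega$. Then for all $t,p,y$,
$$|F^t(p,y)|\le\exp\left(1-\sqrt{m/R(t)}\right),\tag{6}$$
where $m=\min\{|p-y|,\max(d(p),d(y))\}$ and $R(t)=[r_0+\log(2+|t|)]^\kappa$.

*Proof.* Let $r\ge r_0$ be an integer and $\Omega_r\subset\Omega$ a set of $r$-quiet points. Put
$$T=\lfloor r^{2a}/\gamma\rfloor,\qquad T'=e^{\sqrt r/4},\qquad |z|=1+1/T'.$$
For large $r_*$, every fixed power of $r/\gamma$ is much smaller than $T'$. Call $y$ *resonant* if some unit vector $\phi$ supported in $B(y,r^2)$ has $\|(F-z)\phi\|\le\gamma r^{-a}$. This inequality persists when $z$ is replaced by $z/|z|$.

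**Step 1: resonant chains are short.** Let $B(p,r^a)\subset\Omega_r$. A *chain* starts at $p$ and continues through distinct resonant points in steps of length at most $4r^3$. We show that it stays in $B(p,r^a/4)$.

Set $P_j=r^{4b^{L+1-j}}$ for $0\le j\le L+1$. Suppose a chain point has $j$ coordinates, indexed by a set $S$, of modulus at least $P_j$. Write $P=P_{j+1}$, so that $P_j=P^b$. We claim that the chain cannot continue for $P^{2L+2}$ steps with all other coordinates below $P$ in modulus.

Suppose it does. These points are at mutual distance at most $P^{2L+3}$. On their $r^2$-neighborhoods, the coordinates in $S$ keep their signs and exceed $P^b/2$ in modulus.

Replace the free evolution of each rotor $\ell\in S$ by $e^{-i\varsigma_\ell C_\ell p_\ell}$. In the spinless model $\varsigma_\ell=\operatorname{sgn}p_\ell$. In the Dirac model, project $\phi$ on the eigenspace $\sigma_\ell^x=\varsigma_\ell$, $\ell\in S$, in which it is largest. Since $\|(F-z)\phi\|=\|(e^{-iV}-ze^{iH_0})\phi\|$, only the free evolution on the support of $\phi$ matters. Each point therefore gives an approximate eigenvector of the new unitary, with error at most $2^{L+2}\gamma rP^{-b}$.

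At least $4^{-L}P^{L+2}$ of the points share both $\varsigma$ and the coordinates outside $S$. Translate their vectors to one ball. Translation by $k$ multiplies the approximate eigenvalue by $\exp(\pm i\sum\varsigma_\ell C_\ell k_\ell)$. By (2), the resulting eigenvalues are separated by at least $\gamma P^{-(2L+3)\tau}$.

Approximate unit eigenvectors of a unitary have overlap at most twice the error divided by the separation. Here the overlaps are below $P^{-2L-2}$, so the vectors are linearly independent. But they lie in a space of dimension at most $2^L(2r^2+1)^{L+1}<4^{-L}P^{L+2}$. This proves the claim.

Thus within $P_{j+1}^{2L+2}$ steps the chain either ends or reaches a point with $j+1$ coordinates of modulus at least $P_{j+1}$. Starting from $j=0$, it ends within $(L+1)P_1^{2L+2}$ steps, and so stays in $B(p,r^a/4)$. If $q>1$, start instead from $S=\{1\}$. The assumption on $\Omega$ keeps the first coordinate above $P_1$ throughout $B(p,r^a/2)$.

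**Step 2: nonresonant points.** Write $[u]_{p,s}=\sup_y e^{-\sqrt{|p-y|/s}}|u(y)|$. We use the following maximum principle for bounded $u$ and $f$. If $|u(p)|\le\frac12[u]_{p,s}+\beta[f]_{p,s}$ for all $p\notin Z$, then everywhere
$$|u(p)|\le[1_Zu]_{p,s}+2\beta[f]_{p,s}.\tag{7}$$
Indeed, the right side $g$ satisfies $[g]_{p,s}\le g(p)$. Hence $\sigma=\sup(|u|-g)_+$ obeys $\sigma\le\sigma/2$.

Now let $u\in\ell^2$ and $f=(F-z)u$. For $p\in\Omega_r$ nonresonant, we claim
$$|u(p)|\le\tfrac12[u]_{p,r^2}+T^2[f]_{p,r^2}.\tag{8}$$
With $X=T^{-1}\sum_{t<T}(F/z)^t$,
$$u=Xu-\frac1T\sum_{t<T}\sum_{s<t}z^{-s-1}F^sf.$$
By (5), the last term at $p$ is at most $T^2[f]_{p,r^2}$.

For a unit spinor $e$, the vector $\phi=X^\dagger|p,e\rangle$ has $\|(F-z)\phi\|\le4/T$. By (5), its tail outside $B(p,r^2)$, summed with the weight $e^{\sqrt{|p-y|}/r}$, is at most $e^{-\sqrt r/2}$. Nonresonance then bounds the norm of the part inside the ball by $6r^{-a}$. Hence $|\langle\phi,u\rangle|\le\frac12[u]_{p,r^2}$, which proves (8).

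**Step 3: crossing a resonant cluster.** Let $B(p,r^a)\subset\Omega_r$. Let $\mathcal C$ consist of $p$ and all points reached from it by chains, and let $\chi$ be the indicator of the $2r^3$-neighborhood of $\mathcal C$. Since $\|(F-z)^{-1}\|\le T'$,
$$|u(p)|\le T'\left(\|\chi f\|+\|[F,\chi]u\|\right).$$
A nonzero entry $[F,\chi](y,y')$ has one of its indices in the support of $\chi$, so it obeys (5). Entries with $|y-y'|>r^3$ contribute at most $e^{-\sqrt r}[u]_{p,r^a}$ in total.

For the other entries, $r^3<\operatorname{dist}(y',\mathcal C)\le3r^3$. Thus $y'$ is at distance at least $r^3$ from every resonant point. Apply (7) and (8), with $Z$ the union of the resonant points and the complement of $B(p,r^a)$. This gives
$$|u(y')|\le e^{1-\sqrt r/2}[u]_{p,r^a}+2eT^2[f]_{p,r^a}.$$
There are only polynomially many such entries, so
$$|u(p)|\le\tfrac12[u]_{p,r^a}+e^{\sqrt r/2}[f]_{p,r^a}.$$

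Apply (7) again, now with $Z=\{p:B(p,r^a)\not\subset\Omega_r\}$ and $f=|y,e\rangle$, so that $\|u\|\le T'$. Inserting the resulting resolvent bound in Cauchy's formula for $F^t$ yields
$$|F^t(p,y)|\le\exp\left(\sqrt r-\sqrt{\min\{|p-y|,d_r(p)\}/r^a}\right),\qquad|t|\le T'.\tag{9}$$
Here $d_r$ is the distance to the complement of $\Omega_r$. Negative times follow by applying the same argument to $F^\dagger$.

**Step 4: iteration.** Put $r'=r^{a+2}$. Every point with $d_r(p)\ge r'^{\,4a+3}$ is $r'$-quiet. Indeed, the required bound is trivial for $|p-y|\le r'$, follows from (9) up to $|p-y|=r'^{\,4a+3}$, and follows from (1) beyond that.

With $r_{i+1}=r_i^{a+2}$, induction shows that all points with $d(p)\ge2r_i^{4a+3}$ are $r_i$-quiet. Given $t$, choose the first $i$ with $|t|\le e^{\sqrt{r_i}/4}$. Then $4r_i^{4a+3}\le R(t)$ for a suitable $\kappa$. For $m>R(t)$, Eq. (9) gives (6), after exchanging $p$ and $y$ if necessary. For $m\le R(t)$, Eq. (6) is trivial. ∎

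## IV. LOCALIZATION OF ANY NUMBER OF COUPLED QRKRs

In this section $q=1$. Quietness is stable in the following sense. Fix a large $r$, and suppose a unitary $F_0$ satisfies (5) at $p$ with an extra factor $\frac12$ whenever $|p-y|\ge r$. Then $p$ is $r$-quiet for $F$ provided that
$$\|(F^t-F_0^t)1_{\{p\}}\|\le\exp(-r^{2a+1})\qquad(|t|\le r^{2a}/\gamma).\tag{10}$$
Distances beyond $r^{4a+3}$ are covered by (1).

### A. Arbitrary interactions

For signs $\varsigma_\ell$, put $C^\varsigma=(\varsigma_\ell C_\ell)_\ell$. The linear model $F_\varsigma=e^{-iC^\varsigma\cdot p}e^{-iV}$ is solved as in Ref. [8]:
$$F_\varsigma^t=e^{-itC^\varsigma\cdot p}e^{-iV_t},\qquad V_t(x)=\sum_{s=0}^{t-1}V(x+sC^\varsigma).$$
By (2), $|\hat V_t(k)|\le2\gamma^{-1}|k|^\tau|\hat V(k)|$ for $k\ne0$. Exponentiating in the algebra with weight $e^{\sqrt{|k|}/2}$ gives
$$|F_\varsigma^t(p,y)|\le Ke^{-\sqrt{|p-y|}/2}\qquad\text{for all }t.\tag{11}$$
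In particular, the linear model is strictly localized for all the velocities and kicks of Theorem 3.

Fix a large $r$. Take $F_0=F_\varsigma$ with $\varsigma=\operatorname{sgn}p$ in the spinless model, and $F_0=\bigoplus_\varsigma F_\varsigma$ in the Dirac model. By (11) and Duhamel's formula, (10) holds once $\min_\ell|p_\ell|$ exceeds a constant $p_*$. This constant depends only on $L,\gamma,\tau$ and bounds for $\mu$ and $\|V\|_*$.

Proposition 1 therefore applies with $\Omega=\{\min_\ell|p_\ell|\ge p_*\}$. Every amplitude to reach $\min_\ell|p_\ell|\ge(\log t)^\kappa$ is then smaller than any power of $1/t$. By (1), only polynomially many sites matter. This proves Theorem 1.

### B. Weak interactions and small masses

For $L=1$, the preceding argument gives (6) with $m\ge|p-y|/2-p_*$. Hence (3) holds for a single rotor with any kick and mass.

For uncoupled rotors, multiply these bounds. At times $|t|\le r^{2a}/\gamma$, the length in (3) is a power of $\log r$. For large $r$, the uncoupled operator thus satisfies (5) everywhere with the extra factor $\frac12$.

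Adding $H_{\rm int}$ changes $F^t$ by at most $|t|\,\|H_{\rm int}\|_*$, so (10) holds for small $\varepsilon$. Proposition 1 with $\Omega=\mathbb Z^L$ gives (3) in case (i). In case (ii), use $F_0=\bigoplus_\varsigma F_\varsigma$ and $\|F-F_0\|\le\sum_\ell M_\ell$.

### C. Strict localization

Consider the spinless model. Fix a site $p$ and a compact box of velocities. For $Y=|y|$ large, put $\delta=Y^{-4L-5}$. Call $C$ *$y$-bad* if, for some $|z|=1$, both $B(p,\sqrt Y)$ and $B(y,\sqrt Y)$ support unit vectors with $\|(F-z)\phi\|\le\delta$. In that case $\Phi=\phi_y\otimes\bar\phi_p$ satisfies $\|(F\otimes\bar F-1)\Phi\|\le2\delta$.

Choose $\ell$ with $|y_\ell|\ge Y/L$ and vary $s=C_\ell$. Write
$$F\otimes\bar F=e^{-iW(s)}U,\qquad W=E_\ell\otimes1-1\otimes E_\ell,$$
where $U$ is independent of $s$. We have $|p_\ell|-M_\ell/s\le\partial_sE_\ell\le|p_\ell|$. On the product of the two balls, which has $n\le KY^L$ points, it follows that $1\le W'\le2Y$ and $|W''|\le KY$.

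Take bad values $s,s'$ in an interval of length $Y^{-L-3}$ centered at $s_0$, with $|s-s'|\ge\delta Y^{L+1}$. Unitarity of $U$ gives
$$\left|\langle\Phi,(e^{i[W(s')-W(s)]}-1)\Phi'\rangle\right|\le4\delta.$$
Dividing by $|s'-s|$, we get $|\langle\Phi,W'(s_0)\Phi'\rangle|\le KY^{-L-1}$. Since $W'\ge1$, such vectors are linearly independent, and the interval contains at most $n$ bad values with this separation.

The $y$-bad set therefore has measure at most $KY^{3L+4}\delta=KY^{-L-1}$. This is summable over $y$. Almost every $C$ is thus $y$-bad for only finitely many $y$, for each $p$.

Take a smooth partition $\sum_ig_i^2=1$ of the unit circle into $O(1/\delta)$ windows of width $\delta/2$, with $j$th derivatives $O(\delta^{-j})$. Truncate the Fourier series of $g_i$ at $|t|\le\delta^{-2}$ and use (3). Up to an error $O(Y^{-\infty})$, the vector $g_i(F)|y\rangle$ is supported in $B(y,\sqrt Y)$, and likewise for $p$.

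If $C$ is not $y$-bad, then for each $i$ one of these two vectors has norm $O(Y^{-\infty})$. Hence
$$\sup_t|F^t(y,p)|\le\sum_i\|g_i(F)|y\rangle\|\,\|g_i(F)|p\rangle\|=O(Y^{-\infty}).$$
All moments are bounded, and the RAGE theorem gives pure point spectrum. Theorem 2 is proved.

## V. A CHIRAL CHANNEL IN THREE COUPLED QRKRs

We adapt the four-step protocol of Ref. [12]. The angle $x_1$ serves as a clock, and the degenerate states $p_3=\pm1$ serve as two sublattices. The edge lies at $p_2=0$, where the velocity of rotor 2 reverses.

### A. Velocities and kick

Let $q$ be large and $N=6q$. From now on, lengths and $\|\cdot\|_*$ use this $q$, and constants $K$ are independent of $N$. For $\omega\in[0,1]^3$, set
$$C_1=\frac{2\pi}N+\frac{\omega_1}{N^2},\qquad C_2=\frac\pi3+\frac{\omega_2}N,\qquad C_3=\frac\pi2+\frac{\omega_3}N.$$

Condition (2) holds with $\tau=5$ and $\gamma=c/N$ for at least half of all $\omega$, where $c>0$ is absolute. For $k=(k_1,0,0)$ with $|k_1|\le N/2$ it is automatic. For any other $k$, some derivative $\partial_{\omega_\ell}(C\cdot k)$ has modulus at least $1/(2N)$. The set where (2) fails for this $k$ then has measure at most $Kc|k|^{-5}$, and $\sum_{k\ne0}|k|^{-5}\le K$. Fix velocities satisfying (2).

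Choose $\Theta$ of Gevrey class $3/2$, equal to $0$ for $s\le0$ and to $\pi/2$ for $s\ge1/2$. For $m=1,\dots,4$ and $0\le x_1<2\pi$, define
$$\Theta_m(x_1)=\Theta(x_1-m),\qquad\vartheta_m(x_1)=\Theta_m(x_1+C_1)-\Theta_m(x_1),$$
$$\phi_m(x)=\frac{2\pi n_m-b_mC_2}{C_1}\,x_1+b_mx_2+2x_3,$$
where $(n_m,b_m)=(0,1),(1,1),(1,2),(0,2)$, in this order. The kick is
$$V_C=2\sum_{m=1}^4\vartheta_m(x_1)\cos\phi_m(x).\tag{12}$$
The $\vartheta_m$ have disjoint supports inside $(0,2\pi)$, so $V_C$ is smooth on the torus.

We can write $\phi_m=k_m\cdot x+\alpha_mx_1$, where $k_m=(q(6n_m-b_m),b_m,2)$ has length at most $8$ and $|\alpha_m|\le K$. By Gevrey regularity, the $j$th Fourier coefficient of $\vartheta_me^{i\alpha_mx_1}$ is at most $KN^{-1}e^{-|j|^{2/3}/K}$. Hence $V_C\in\mathcal V$ and $\|V_C\|_*\le K/N$.

We prove the conclusions of Theorem 3 whenever
$$V\in\mathcal V,\qquad\|V-V_C\|_*\le N^{-2},\qquad M_\ell\le N^{-2}.\tag{13}$$
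This suffices. The norm is dominated by its $q=1$ version, and $V_C$ is continuous in $C$. Choose a density point $C^0$ of the admissible velocities. Take for $\mathcal O$ the potentials within $N^{-2}/2$ of $V_{C^0}$, and for $\mathcal D$ the admissible velocities sufficiently close to $C^0$.

### B. Solvable approximation

Let $J$ project on $\{p_2\ge0,\ p_3=-1\}$, and define
$$D=e^{-i(C_1p_1+C_2|p_2|+C_3|p_3|)},\qquad Z_m=e^{i\phi_m}J+Je^{-i\phi_m},$$
$$V_*=\sum_m\vartheta_mZ_m,\qquad F_*=De^{-iV_*}.$$
Let $\tilde F$ be $F$ with $e^{-iH_0}$ replaced by $D$ on $\{p_1<0\}$.

**Lemma 1.** $\|\tilde F^6-F_*^6\|_*\le KN^{-2}$.

*Proof.* Expanding to first order and using (13), it suffices to show that
$$\Big\|\sum_{t=0}^5D^{-t}(V_C-V_*)D^t\Big\|_*\le KN^{-2}.$$
Consider a matrix element with momentum transfer $k_m+(j,0,0)$, and let $\Delta_\ell$ be the change of $|p_\ell|$. Conjugation by $D$ multiplies this element by
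$$\exp\left[\tfrac{i\pi}3(\Delta_2-b_m)+\tfrac{i\pi}2\Delta_3\right]+O\!\left(\tfrac{1+|j|}N\right).$$
Here $\Delta_2-b_m\in\{0,-2,-4\}$ and $\Delta_3\in\{0,\pm2\}$. The exponential is a sixth root of unity. It equals $1$ only when both quantities vanish, which happens exactly on the range of $J$.

The terms with root $1$ form $V_*$. All others cancel in the sum over $t$, up to the displayed error. Summing that error against the Fourier coefficients gives $O(N^{-2})$. ∎

**Lemma 2.** There is a projection $Q$ commuting with $F_*$. It acts as a smooth rank-one function of $x_1$, supported on the rows $(p_2,p_3)=(1,1)$ and $(0,-1)$. For all $t$,
$$\|F_*^t(1-Q)\|_*\le K,\tag{14}$$
and for $t\ge0$,
$$\|[p_1,Q]\|\le KN,\qquad\|F_*^tp_1F_*^{-t}-p_1+tQ\|\le KN.\tag{15}$$
Moreover, $F_*^t$ changes $|p_2|+|p_3|$ by at most $12$.

*Proof.* Define the operator-valued function
$$\mathcal U(x_1)=e^{-i\Theta_4Z_4}e^{-i\Theta_3Z_3}e^{-i\Theta_2Z_2}e^{-i\Theta_1Z_1}.$$
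It equals $1$ near $x_1=0$. Near $x_1=2\pi$, each factor exchanges $(p_2,-1)$ with $(p_2+b_m,1)$ for $p_2\ge0$, with amplitude $-ie^{\pm i\phi_m}$.

The states $(p_2\ge0,-1)$ and $(p_2\ge2,1)$ make four exchanges. They return with factor $1$, because $\phi_1-\phi_2+\phi_3-\phi_4=0$. The state $(1,1)$ makes only the first two, and returns with the factor
$$-e^{i(\phi_2-\phi_1)}=-e^{2\pi ix_1/C_1}.$$
All other states are untouched.

Let $P_e$ project on the row $(1,1)$. Let $G=1-P_e-e^{2\pi ix_1/C_1}P_e$ for $x_1\in[2\pi-C_1,2\pi)$, and $G=1$ elsewhere. Then
$$F_*=\mathcal U\,DG\,\mathcal U^\dagger.\tag{16}$$
To see this for $x_1<2\pi-C_1$, note that the free motion changes $\phi_m$ by $2\pi n_m$, so $D^{-1}Z_mD=Z_m$. Thus $(D^{-1}\mathcal UD)\,\mathcal U^\dagger=e^{-iV_*}$. On the remaining interval, $V_*=0$, $G=\mathcal U$, and $D^{-1}\mathcal UD=1$.

Set $Q=\mathcal UP_e\mathcal U^\dagger$ and $\mathcal B=\mathcal U(1-P_e)$. The function $\mathcal B$ equals $1-P_e$ near both ends of $[0,2\pi]$. Its entries are sums of boundedly many uniformly Gevrey functions of $x_1$, multiplied by harmonics of bounded length. Hence $\|\mathcal B\|_*\le K$. Since $F_*^t(1-Q)=\mathcal BD^t\mathcal B^\dagger$, we obtain (14). The support and range statements follow from the exchanges above.

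Finally, $\|\partial_{x_1}\mathcal U\|\le KN$, which bounds $[p_1,Q]$. The operator $D^{-t}F_*^t$ is multiplication by a smooth function of $x_1$. By (16), it equals $(D^{-t}\mathcal UD^t)G_t\mathcal U^\dagger$.

Here $G_t=1$ off the row $(1,1)$. On that row it is, piecewise, a constant times $e^{2\pi inx_1/C_1}$, where $n=\lfloor(x_1+tC_1)/2\pi\rfloor$ counts the turns of the clock. Differentiating gives
$$F_*^{-t}p_1F_*^t-p_1=\frac{2\pi n}{C_1}Q+O(N)=tQ+O(N).$$
Conjugating by $F_*^t$ proves (15). ∎

### C. Confinement of the channel

Put $\xi=p_1/q$, $p_\perp=|p_2|+|p_3|$, and $h=\min(\xi,p_\perp)$. These functions are $1$-Lipschitz. The set $\Gamma=\{h\le2\}$ contains the channel and the half-space $p_1<0$.

**Lemma 3.** There is an absolute exponent $\kappa_1$ such that the following holds for $T\ge N$, $|t|\le T$, and $\lambda=(\log T)^{\kappa_1}$. The part of $F^t|y\rangle$ on the sites $p$ with $|p-y|\ge\lambda$ and $\max(h(p),h(y))\ge\lambda$ has norm $O(T^{-\infty})$, uniformly in $y$ and $N$.

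*Proof.* Let $r=\lceil\log^5N\rceil$. We show that every $y$ with $h(y)\ge r^{5a}$ is $r$-quiet. Put $\psi_t=F^t|y\rangle$ and $w(p)=e^{\sqrt{|p-y|}/2}$. For $|t|\le r^{2a}/\gamma+6$,
$$\|w1_\Gamma\psi_t\|\le e^{-\sqrt{h(y)-2}/2}\|w^2\psi_t\|\le e^{Kr^{2a}-\sqrt{h(y)-2}/2}\le N^{-2}.$$
Write $F^6=F_*^6(1-Q)+\mathcal E$, where
$$\mathcal E=(F^6-\tilde F^6)+(\tilde F^6-F_*^6)+F_*^6Q.$$
The first and last terms involve only amplitudes in $\Gamma$ during these six kicks. Together with Lemma 1, this gives
$$\|w\mathcal E\psi_t\|\le KN^{-2}\left(1+\|w\psi_t\|\right).$$
Duhamel's formula and (14) now yield
$$\max_t\|w\psi_t\|\le K+Kr^{2a}\gamma^{-1}N^{-2}\left(1+\max_t\|w\psi_t\|\right).$$
The coefficient tends to zero as $N\to\infty$, so $\|w\psi_t\|\le K$. Negative times are treated with adjoints. Thus $y$ is $r$-quiet.

Apply Proposition 1 with $r_0=r$ and $\Omega=\{h\ge r^{5a}\}$. For large $\kappa_1$, each amplitude in question is at most $e^{1-\log^2T}$. By (1), only polynomially many sites contribute. ∎

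## VI. TRANSPORT THROUGH THE CHANNEL AT ALL TIMES

Lemma 1 controls the channel only for $t\ll N^2$. To go further we follow the probability flux into a cone. Traces of this kind are used as edge indices in Ref. [16], and their link to absolutely continuous spectrum is developed in Ref. [17]. We instead compare the flux operators at successive times in trace norm, denoted $\|\cdot\|_1$.

Set
$$s=\lfloor N^{1/10}\rfloor,\qquad T_j=2^jNs,\qquad\lambda_j=(\log T_j)^{\kappa_1},\qquad\xi_0=2s^3.$$
Let $\zeta=\xi-\xi_0-p_\perp$, which is also $1$-Lipschitz. Define
$$\Pi=1_{\{\zeta\ge0\}},\qquad\chi_j=1_{\{h\le3\lambda_j\}},\qquad\Delta_j=\Pi-F^{T_j}\Pi F^{-T_j},\qquad A_j=\chi_j\Delta_j.$$
For $n\ge1$, at most $KNn^3$ sites satisfy both $h\le n$ and $|\zeta|\le n$. With (1), this shows that $A_j$ is trace class. Also $\|A_j\|\le1$.

Let $I$ be the slab $q\xi_0\le p_1<q\xi_0+T_0$, and put
$$\rho=1_IQ1_I/T_0,\qquad\bar\rho_j=2^{-j}\sum_{n<2^j}F^{nT_0}\rho F^{-nT_0}.$$
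Since $Q(x_1)$ has rank one, $\rho$ is a density matrix. It is supported on the set $\Lambda$ of the $2T_0$ sites of $I$ that lie in the two rows of Lemma 2. It is at most twice the uniform mixture on $\Lambda$.

**Proposition 2.** $\sup_j\|\bar\rho_j-A_j/T_j\|_1\le\eta_N$, where $\eta_N\to0$ as $N\to\infty$, uniformly under (13).

*Proof.* **The first time interval.** We estimate $\Delta_0\chi_0-T_0\rho$, using $\|X\|_1\le\sum_y\|X|y\rangle\|$. By (1), the columns with $|\zeta(y)|>s^3$ contribute $o(1)$. The remaining columns form a set $\mathcal Y$ of at most $KNs^3\lambda_0^2$ sites, on which $\xi\ge s^3$ and $p_\perp\le3\lambda_0$.

Lemma 1 and the bound $\|F^t\|_*\le e^{K|t|/N}$ give
$$\|(F^{\pm T_0}-F_*^{\pm T_0})1_{\{\xi\ge s^3\}}\|\le Ks/N.$$
Replacing $F$ by $F_*$ on the columns $\mathcal Y$ therefore costs at most $Ks^4\lambda_0^2$.

Next replace $\Pi$ by $\Pi_1=1_{\{\xi\ge\xi_0\}}$. By the last statement of Lemma 2, only sites with $p_\perp\le4\lambda_0$ matter. There the two projections differ on at most $KN\lambda_0^3$ sites, so this replacement costs $KN\lambda_0^3$.

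Now $F_*^{T_0}\Pi_1F_*^{-T_0}$ is the spectral projection of $\hat p=F_*^{T_0}p_1F_*^{-T_0}$ on $[q\xi_0,\infty)$. For $v=Q|y\rangle$ and $v'=(1-Q)|y\rangle$, Eq. (15) bounds each of
$$\|(\hat p-y_1+T_0)v\|,\qquad\|(\hat p-y_1)v'\|,\qquad\|(p_1-y_1)v\|$$
by $KN$. Let $d_y$ be the distance from $y_1$ to the nearer end of $I$. Chebyshev's inequality gives
$$\left\|\left(\Pi_1-F_*^{T_0}\Pi_1F_*^{-T_0}-1_IQ1_I\right)|y\rangle\right\|\le\frac{KN}{N+d_y}.$$
The sum over $\mathcal Y$ is at most $KN\lambda_0^2\log N$. All these errors are $o(T_0)$, so $\|A_0/T_0-\rho\|_1\to0$.

**Doubling the time.** Put $U=F^{T_j}$ and $\lambda=\lambda_j$. For large $N$, $\lambda_{j+1}\le4\lambda/3$. Since $\Delta_{j+1}=\Delta_j+U\Delta_jU^\dagger$,
$$A_{j+1}-A_j-UA_jU^\dagger=(\chi_{j+1}-\chi_j)\Delta_j+U(U^\dagger\chi_{j+1}U-\chi_j)\Delta_jU^\dagger.$$
For $X$ equal to either expression in parentheses,
$$\|X\Delta_j\|_1\le\sum_y\|X|y\rangle\|\,\|\Delta_j|y\rangle\|.$$

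The norm $\|\Delta_j|y\rangle\|$ is the amplitude for $U^\dagger|y\rangle$ to lie across the boundary of the cone from $y$. By Lemma 3, it is $O(T_j^{-\infty})$ when $h(y)\ge2\lambda$ and $|\zeta(y)|>\lambda$. Lemma 3 also makes $\|X|y\rangle\|=O(T_j^{-\infty})$ unless $2\lambda<h(y)<5\lambda$.

Apart from at most $KN\lambda^3$ sites, every term is therefore $O(T_j^{-\infty})$. Only polynomially many sites have $\max(h,|\zeta|)\le T_j^3$. For the others, (1) bounds the term by $K\exp[-\sqrt{\max(h,|\zeta|)}/4]$, which is summable. Hence
$$\|A_{j+1}-A_j-UA_jU^\dagger\|_1\le KN\lambda_j^3.$$
Since $2\bar\rho_{j+1}=\bar\rho_j+U\bar\rho_jU^\dagger$, the errors accumulate to at most
$$\|A_0/T_0-\rho\|_1+\sum_jKN\lambda_j^3/T_j\le o(1)+K\lambda_0^3/s.$$
This tends to zero. ∎

*Proof of Theorem 3.* Fix $N$ large, with $\eta_N<1/4$ and $\sup|V|<\eta$ under (13). Put $R_j=T_j/(\lambda_j^2\log T_j)$.

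The diagonal entries of $\Delta_j$ are at most those of $\Pi$. Inside the cone, $p_1>0$ and $h=p_\perp$. Therefore
$$\operatorname{tr}\left(1_{\{p_1\le R_j\}}\bar\rho_j\right)\le\eta_N+\frac{K\lambda_j^2R_j}{T_j}\le\frac12$$
for large $j$. For the uniform mixture on $\Lambda$, the average of $\langle p_1^2\rangle$ over the times $nT_0<T_j$ is thus at least $R_j^2/4$. One kick changes $\langle p_1^2\rangle^{1/2}$ by at most $\sup|\partial_1V|$, so we may average over all $t<T_j$ instead. Choosing $T_j\le T<T_{j+1}$ proves (4).

For the spectrum we use the slow spreading of singular states, in the spirit of Last [18]. The operators $U_0=F^{T_0}$ and $F$ have the same singular subspace, with projection $P_{\rm sing}$. For each eigenvector $\psi$ of $\rho$, choose a compact null set $\mathcal K$ that carries all but $\epsilon$ of its singular spectral weight for $U_0$.

Divide the circle into equal arcs of length about $\epsilon2^{-j}$. Only $o(2^j)$ of them meet $\mathcal K$. The spectral components of $\psi$ on these pieces of $\mathcal K$ span a space that contains $U_0^n1_{\mathcal K}(U_0)\psi$, up to an error $\epsilon$, for all $n<2^j$.

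We obtain projections $\mathcal P_j$ of rank $o(2^j)$ with
$$\operatorname{tr}(\rho P_{\rm sing})-3\epsilon\le\operatorname{tr}(\mathcal P_j\bar\rho_j)\le\eta_N+\frac{\operatorname{rank}\mathcal P_j}{T_j}.$$
Letting $j\to\infty$ and then $\epsilon\to0$ shows that $\rho$ has absolutely continuous weight at least $1-\eta_N$. ∎

## VII. CONCLUSION

The localization seen for two and three QRKRs in Ref. [9] holds for any finite number of weakly coupled rotors with Diophantine velocities, at arbitrary masses and single-rotor kick strengths. At arbitrary coupling, integrability at high momenta guarantees that the smallest momentum stays polylogarithmic in time. It does not guarantee localization: three spinless rotors can transport almost ballistically, stably and without a resonance of the linear model.

For the velocities and kicks of Theorem 3 and small enough masses, the Dirac model has $\nu=0$ by Theorem 2(ii). The spinless and Dirac models therefore need not have the same transport once the rotors interact.

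The results have three limits. Our thresholds depend on $L$, so we make no claim about the thermodynamic limit. The kick (12) is a three-body interaction, which the general many-body Hamiltonian of Ref. [9] allows but its simulations do not use, so Theorem 3 does not contradict those simulations. Whether two strongly coupled QRKRs localize for almost all parameters remains open.
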